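\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\ca{{\mathcal A}}
\def\cj{{\mathcal J}}
\def\ct{{\mathcal T}}
\def\bb{{\mathbb B}}
\def\bc{{\mathbb C}}
\def\bn{{\mathbb N}}
\def\eps{\varepsilon}
\def\udim{\overline{\dim}_{\mathrm M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{exmp}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[Thm]{Remark}

\begin{document}

\title{Sums of two-point spectral triples obtained by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Ivan proved that every compact metric space carries a
sum of two-point spectral triples which reproduces the metric up to a
factor $1+\delta$, and whose summability is governed by the upper
Minkowski dimension. We give a short proof. All the summands come from
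one rule: given two points, round each to the first nearby term of a
fixed dense sequence. The estimate for the metric is then one triangle
inequality on a finite set. The connectedness assumed in the last part
of the original theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A compact Hausdorff space can be reconstructed from its algebra of
continuous functions, but the algebra alone says nothing about
distances. Connes \cite{Co1, Co2} supplies the missing information by
means of an operator $D$, whose commutator with a function plays the
part of a gradient. Since no points are mentioned, the idea applies to
any C*-algebra.

\begin{Dfn} \label{triple}
A spectral triple $(\ca,H,D)$ consists of a unital C*-algebra $\ca$, a
unital representation $\pi$ of $\ca$ on a Hilbert space $H$, and a
self-adjoint, in general unbounded, operator $D$ on $H$ such that
\begin{itemize}
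\item[(i)] $[D,\pi(a)]$ is bounded for all $a$ in a dense subset of $\ca$,
\item[(ii)] $(I+D^2)^{-1}$ is compact.
\end{itemize}
For $s>0$ it is called $s$-summable if
$\tr\big((I+D^2)^{-s/2}\big)<\infty$.
\end{Dfn}

\begin{Dfn} \label{dist}
The distance which a spectral triple $ST$ assigns to two states
$\phi,\psi$ of $\ca$ is the possibly infinite number
\[
d_{ST}(\phi,\psi):=\sup\{\,|\phi(a)-\psi(a)| \,:\, a\in\ca,\
\|[D,\pi(a)]\|\le 1\,\}.
\]
\end{Dfn}

\noindent
The points of a compact metric space $(\ct,d)$ are states of $C(\ct)$,
so one can ask for a triple for which $d_{ST}$ is close to $d$. Rieffel
\cite{Ri} recovers $d$ from an operator which need not satisfy (ii).
Connes \cite{Co2} treated Cantor sets by adding up two dimensional
triples, each attached to a pair of points, and Guido and Isola
\cite{GI} carried this over to other fractals.

\medskip
\noindent
Christensen and Ivan \cite{CI} showed that such sums exist on every
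compact metric space; see \cite{JKS} for later developments. Their main
result, Theorem \ref{main} below, gives $d\le d_{ST}\le(1+\delta)d$ and
relates summability to the upper Minkowski dimension. Their proof takes
a covering at each of a geometric sequence of scales. Centers of the
same scale are paired according to an interaction length, and centers
of consecutive scales according to a second rule. Two given points are
then approached along two infinite chains of centers, and the errors
are summed.

\medskip
\noindent
There is a quicker estimate, which has been found several times.
Suppose that each pair $x,y$ lies within $\eps d(x,y)$ of a chosen
pair, where $\eps<1/2$, and that the difference quotients of $f$ are at
most $1$ on the chosen pairs. Then the Lipschitz constant $L$ of $f$
satisfies
\begin{equation} \label{absorb}
L\le 1+2\eps+2\eps L .
\end{equation}
For finite spaces this is the reason why well-separated pair
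decompositions give spanners \cite{CK, GZ}. Kalton \cite{Ka} used it to
embed little Lipschitz spaces into $c_0$. Closest to our subject,
Buyalo \cite[Section 2]{Bu} applies it to sums of two-point triples,
which he builds from a sequence of nets and whose dimensions he also
studies. However, (\ref{absorb}) says nothing when $L=\infty$. It
bounds the supremum in Definition \ref{dist} over Lipschitz functions
only, while the theorem concerns all continuous functions. Example
\ref{examples}(a) shows that under this hypothesis on the pairs
$d_{ST}$ can really be infinite.

\medskip
\noindent
Our contribution is a choice of pairs for which (\ref{absorb}) does
prove the theorem. We round $x$ and $y$ to the \emph{first} terms of a
dense sequence which lie within $\eps d(x,y)$ of them. Rounding never
leads out of an initial segment of the sequence, so (\ref{absorb}) can
be applied on these finite sets, where $L$ is finite. Neither a
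hierarchy of scales nor chains are needed, and the pairs are easy to
count. Taking the first term of a dense sequence in a ball is the first
return device of real analysis \cite{DE}, and the sequence we use is
the farthest point sequence of Gonzalez \cite{Go}. No result from the
cited papers is used in the proofs of the theorems.

\section{Notation and definitions}
\noindent
Throughout, $(\ct,d)$ is a compact metric space with at least two
points; for a single point the empty sum will do. We write $\bb(t,r)$
for the closed ball with center $t$ and radius $r$. A subset of $\ct$
is \emph{$r$-dense} if it meets every ball of radius $r$, and $N_r$ is
the least number of points in such a subset.

\begin{Dfn}
The upper Minkowski dimension of $\ct$ is
\[
\udim(\ct):=\limsup_{r\to0}\frac{\log N_r}{-\log r},
\]
that is, the infimum of the $\mu>0$ with $N_r=O(r^{-\mu})$ as $r\to0$.
\end{Dfn}

\noindent
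A \emph{pair} is a set of two distinct points of $\ct$, and its
\emph{length} is their distance.

\begin{Dfn}
For distinct $x,y\in\ct$ and real $m$, the triple $ST_{x,y}^{\,m}$ acts
on $\bc^2$ by
\[
\pi(f)=\begin{pmatrix} f(x)&0\\0&f(y)\end{pmatrix},\qquad
D=\begin{pmatrix} m&d(x,y)^{-1}\\ d(x,y)^{-1}&-m\end{pmatrix}.
\]
The two-point spectral triple of $\{x,y\}$ is $ST_{x,y}:=ST^{\,0}_{x,y}$.
\end{Dfn}

\noindent
Consider a direct sum $ST$ of such triples over a countable set $\cj$
of pairs. Its operator $D$ is self-adjoint, and each summand
contributes the two eigenvalues $\pm(m^2+d(x,y)^{-2})^{1/2}$. The
corresponding block of $[D,\pi(f)]$ has zero diagonal and off-diagonal
entries $\pm(f(x)-f(y))/d(x,y)$, so
\begin{equation} \label{comm}
\|[D,\pi(f)]\|=\sup_{\{x,y\}\in\cj}\frac{|f(x)-f(y)|}{d(x,y)} .
\end{equation}
This is finite for Lipschitz functions, which are dense in $C(\ct)$ by
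the Stone--Weierstrass theorem, and it is at most $1$ for the functions
$d(\,\cdot\,,t)$. Hence, for every such sum,
\begin{equation} \label{free}
\text{condition (i) holds, and } d\le d_{ST}\text{ on }\ct .
\end{equation}

\section{Sums of two-point triples}
\noindent
There are two theorems in \cite{CI}, and we keep their numbers. The
first allows diagonal terms $m$. These do not affect (\ref{comm}), so
one can use all pairs from a dense set and still make the eigenvalues
grow at will. We include it for completeness, with the construction of
\cite{CI}. The difficulty lies in the second theorem, where $m=0$ and
only finitely many pairs may exceed any given length.

\begin{Thm} \label{exact}
There is a finite or infinite sequence of pairs $\{x_n,y_n\}$ such that
the sum of the triples $ST^{\,2^n}_{x_n,y_n}$ is a spectral triple for
$C(\ct)$ which induces the metric $d$ and is $s$-summable for all
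$s>0$.
\end{Thm}

\begin{proof}
Enumerate the pairs in a countable dense subset of $\ct$. If
$\|[D,\pi(f)]\|\le1$, then $f$ is $1$-Lipschitz on this subset by
(\ref{comm}), and on $\ct$ by continuity. Thus $d_{ST}\le d$. Moreover
$\tr\big((I+D^2)^{-s/2}\big)\le2\sum_n2^{-ns}<\infty$ for all $s>0$,
which also gives (ii). The rest is (\ref{free}).
\end{proof}

\begin{Thm} \label{main}
For every $\delta>0$ there is a countable set $\cj$ of pairs such that
the sum $ST(\delta)$ of the two-point triples $ST_{x,y}$,
$\{x,y\}\in\cj$, is a spectral triple for $C(\ct)$ with the following
properties.
\begin{itemize}
\item[(a)] The induced metric $d_\delta$ on $\ct$ satisfies
$d\le d_\delta\le(1+\delta)d$.
\item[(b)] $ST(\delta)$ is $s$-summable for every $s>2\,\udim(\ct)$.
\item[(c)] If $ST(\delta)$ is $s$-summable for some $s>0$, then
$\udim(\ct)\le s$.
\end{itemize}
\end{Thm}

\begin{proof}
Pick $t_1\in\ct$, and successively let $t_{n+1}$ be a point at maximal
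distance from $F_n:=\{t_1,\dots,t_n\}$. If $F_n$ is not $r$-dense, then
none of $F_1,\dots,F_n$ is, so $t_1,\dots,t_{n+1}$ have mutual
distances greater than $r$. No ball of radius $r/2$ contains two of
them, and so $n<N_{r/2}$. Thus
\begin{equation} \label{dense}
F_n\text{ is $r$-dense whenever } n\ge N_{r/2},
\end{equation}
and in particular the sequence is dense.

\smallskip
\noindent
Define $\eps\in(0,1/2)$ by $(1+2\eps)/(1-2\eps)=1+\delta$. The
\emph{rounding} of a pair $\{x,y\}$ is $\{x',y'\}$, where
\begin{align*}
x'&:=\text{the first term of $(t_n)$ in }\bb\big(x,\eps d(x,y)\big),\\
y'&:=\text{the first term of $(t_n)$ in }\bb\big(y,\eps d(x,y)\big).
\end{align*}
The triangle inequality gives
\begin{equation} \label{length}
0<(1-2\eps)\,d(x,y)\le d(x',y')\le(1+2\eps)\,d(x,y).
\end{equation}
Let $\cj$ be the set of all roundings. It is countable, because its
pairs consist of terms of the sequence.

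\medskip
\noindent
We begin with the metric. Let $f\in C(\ct)$ satisfy
$\|[D,\pi(f)]\|\le1$, fix $n\ge2$, and let $L<\infty$ be the Lipschitz
constant of $f$ on the finite set $F_n$. If $x,y\in F_n$ are distinct,
then $x',y'\in F_n$, since $x$ and $y$ themselves lie in the two balls.
By (\ref{comm}) and (\ref{length}),
\begin{align*}
|f(x)-f(y)|&\le|f(x)-f(x')|+|f(x')-f(y')|+|f(y')-f(y)|\\
&\le\big(\eps L+(1+2\eps)+\eps L\big)\,d(x,y).
\end{align*}
Hence $L\le1+2\eps+2\eps L$, that is, $L\le1+\delta$. As $\bigcup F_n$
is dense and $f$ is continuous, $f$ is $(1+\delta)$-Lipschitz on $\ct$.
Together with (\ref{free}) this proves (a).

\medskip
\noindent
Next we estimate the number $\nu(r)$ of pairs in $\cj$ of length at
least $r>0$. If $d(x',y')\ge r$, then $d(x,y)\ge r/2$ by
(\ref{length}), so the two balls have radius at least $\eps r/2$. By
(\ref{dense}) both meet $F_n$ for $n=N_{\eps r/4}$, and therefore
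$x',y'\in F_n$. This shows that
\begin{equation} \label{upper}
\nu(r)\le (N_{\eps r/4})^2 .
\end{equation}
For a lower bound let $1\le n<N_r$, put $x=t_{n+1}$, and let $y$ be a
point of $F_n$ nearest to $x$. Since $F_n$ is not $r$-dense,
$d(x,y)>r$. The ball $\bb(x,\eps d(x,y))$ misses $F_n$, so
$x'=t_{n+1}\notin F_n$, while $y'\in F_n$. Different $n$ thus give
different pairs of $\cj$, and by (\ref{length})
\begin{equation} \label{lower}
N_r-1\le\nu\big((1-2\eps)r\big).
\end{equation}

\medskip
\noindent
It remains to read off the spectral properties. A pair of length $\ell$
contributes the eigenvalues $\pm1/\ell$. By (\ref{upper}) only finitely
many of these lie in any bounded interval, so (ii) holds, and by
(\ref{free}) $ST(\delta)$ is a spectral triple. Since
$(1+\ell^{-2})^{-s/2}=\ell^s(1+\ell^2)^{-s/2}$ and the lengths are
bounded, the triple is $s$-summable exactly when
\[
Z(s):=\sum_{\{x,y\}\in\cj}d(x,y)^s
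=s\int_0^{\diam(\ct)}r^{s-1}\nu(r)\,dr
\]
is finite. If $s>2\,\udim(\ct)$, choose $\mu$ with
$\udim(\ct)<\mu<s/2$. Then $\nu(r)=O(r^{-2\mu})$ by (\ref{upper}), the
integral converges, and (b) follows. If $Z(s)<\infty$, then
$\nu(r)\le Z(s)r^{-s}$, so $N_r=O(r^{-s})$ by (\ref{lower}), and (c)
follows.
\end{proof}

\begin{rem}
In \cite{CI} part (c) is stated for connected $\ct$. A lower count of
the long pairs without this assumption also follows from a lemma in
\cite[Section 3]{Bu}, according to which their points form a net.

The proofs in \cite{CI} show in addition that the induced metrics
generate the w*-topology on the state space. The same is true here. In
both theorems the set $\{f:\|[D,\pi(f)]\|\le1\}$ contains all
$1$-Lipschitz functions and consists of $(1+\delta)$-Lipschitz
functions, with $\delta=0$ in Theorem \ref{exact}. So
$W\le d_{ST}\le(1+\delta)W$ on states, where $W(\phi,\psi)$ is the
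supremum of $|\phi(f)-\psi(f)|$ over the $1$-Lipschitz $f$. This is the
Kantorovich metric, which metrizes the w*-topology on the probability
measures of a compact metric space \cite[Chapter 11]{Du}.
\end{rem}

\noindent
We close with two examples, on which the proofs do not depend. The
first shows that one cannot round to arbitrary nearby points. The
second shows that the factor $2$ in Theorem \ref{main}(b), which comes
from the crude count (\ref{upper}), cannot be lowered in general.

\begin{exmp} \label{examples}
Let $0<\eps<1/2$ and $0<\delta<1$.
\begin{itemize}
\item[(a)] There are a space $\ct$ and a set $\cj$ of pairs whose
two-point triples add up to a spectral triple $ST$, such that any
distinct $x,y$ admit $\{u,v\}\in\cj$ with
$d(x,u),d(y,v)\le\eps d(x,y)$, and yet $d_{ST}$ takes the value
$\infty$ on $\ct$.
\item[(b)] There is a space $\ct$ with $\udim(\ct)=1$ on which no sum
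of two-point triples with $d_{ST}\le(1+\delta)d$ is $2$-summable.
\end{itemize}
\end{exmp}

\noindent
{\bf Details of the example.}
For (a) we use the gaps of the Cantor set and the Cantor function, in
symbolic form. Let $\ct=\{0,1\}^{\bn}$, and for $x\ne y$ put
$d(x,y)=\eps^{|w|}$, where $w$ is the longest common initial word of
$x$ and $y$. Let $\cj$ consist of the pairs
$\{w0111\ldots,\,w1000\ldots\}$, one for each finite word $w$. Only
finitely many of them exceed any given length, so the sum is a spectral
triple. If $x$ begins with $w0$ and $y$ with $w1$, they lie within
$\eps^{|w|+1}=\eps d(x,y)$ of the respective points of the pair
belonging to $w$. On the other hand the continuous function
$f(x)=\sum_i2^{-i}x_i$ is constant on each pair of $\cj$. All its
multiples commute with $D$, and hence
$d_{ST}(000\ldots,111\ldots)=\infty$.

\smallskip
\noindent
Part (b) adapts the known fact that a spanner of stretch below $2$ for
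an equilateral set must contain every edge; compare
\cite[Section 1.1]{BFKT}. Let $\ct$ be the disjoint union of a point
$o$ and sets $X_k$ with $2^k$ points, $k\ge1$. Put $h(o)=0$, $h=2^{-k}$
on $X_k$, and $d(x,y)=\max\{h(x),h(y)\}$ for $x\ne y$. This space is
compact and $N_{2^{-k}}=2^k-1$, so $\udim(\ct)=1$. Suppose that a pair
$\{x,y\}\subset X_k$ is missing from the sum. The function which equals
$2^{-k}$ at $x$, $-2^{-k}$ at $y$ and $0$ elsewhere is continuous, and
by (\ref{comm}) its commutator has norm at most $1$. It gives
$d_{ST}(x,y)\ge2d(x,y)$, which is excluded. So all these pairs occur,
and $Z(2)\ge\sum_k\binom{2^k}{2}4^{-k}=\infty$.

\end{document}
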